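# Exact Sum Capacity of the Jammed Gaussian Interference Channel with a Very Weak Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian interference channel when each receiver is attacked by a power-limited jammer that knows the code but not the messages. The known converse lets the jammers send white noise, so it is exact only where the classical channel is already solved. We use a different attack, in which each jammer transmits a simulated copy of the noise and interference at the other receiver. For two users, this determines the sum capacity whenever at least one cross link is very weak. The only exceptions are parameter windows that shrink to a point as the jammer-to-noise ratio $J$ grows, and there the gap is at most $\frac12\log(1+1/J)$ per receiver. In particular, we locate the threshold for the optimality of treating interference as noise to within a factor $1+1/J$. For any number of users and arbitrary gains satisfying one explicit condition per receiver, we show that treating interference as noise achieves a vertex of the capacity region. For symmetric networks this vertex gives the sum capacity. All rates are achieved by deterministic codes.

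## I. Introduction

A jammer who knows the code can do more than raise the noise level. On a point-to-point Gaussian channel this freedom is worthless, unless the jammer has enough power to forge a codeword. In a network it has another use: the jammer can simulate what a different receiver observes. We show that this attack yields exact capacity results for the Gaussian interference channel (GIC), including for parameters at which the capacity without jammers is unknown.

### A. Prior Work

Csiszár and Narayan [2] found the deterministic-code capacity of the Gaussian arbitrarily varying channel. Hosseinigoki and Kosut [1] introduced the GIC with jammers. They adapted the Han–Kobayashi inner bound [3], and they obtained an outer bound by applying that of Etkin, Tse and Wang [4] with white-noise jamming. Their bounds give the degrees of freedom, and they are exact in the noisy-interference and strong-interference regimes.

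Without jammers, the sum capacity is known for noisy interference [5]–[7], mixed interference [6] and one-sided interference [8]. It remains open for most channels with two weak links. Liu, Nair and Xia [9] introduced the class of *very weak* interference, which is much larger than the noisy-interference class. Geng et al. [10] gave conditions under which treating interference as noise (TIN) is optimal to within a constant gap. See [11] for recent work on exact optimality of TIN.

Gaussian noise is the worst i.i.d. additive noise in networks [12], but a jammer need not be i.i.d. Time sharing is known to be vulnerable to a constrained jammer on multiple-access channels [13], [14].

### B. Main Results

Our contribution is a converse technique. The jammer at receiver 1 draws a fresh copy of the noise and interference at receiver 2, scales it by the cross gain, and transmits it. The total disturbance at receiver 1 is then distributed as a noisy copy of the *output* of receiver 2. Consequently, the negative entropy term in the rate of user 1 cancels the positive entropy term in the rate of user 2. The disturbance at receiver 2 includes its own jammer, so the construction is recursive and the bounds telescope.

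This gives three results:

- an outer bound for every two-user channel, in which a sum inside the Etkin–Tse–Wang bound is replaced by a maximum;
- the two-user sum capacity when at least one link is very weak, outside narrow parameter windows;
- an exact vertex of the capacity region for $K$ users.

Cancelling multi-letter entropies between receivers is the idea of [4], and Lemma 6 below is a correlated-genie argument in the manner of [5]–[7]. A jammer that sends a codeword is the classical symmetrization attack [2]. The new step is to let the jammer reproduce the whole disturbance at another receiver. We do not determine the full capacity region, or the sum capacity when neither link is very weak.

Section II describes the model, Section III states the results, and Section IV discusses them. Sections V and VI prove the outer and inner bounds, and Section VII concludes.

*Notation:* Vectors are bold, logarithms have base 2, and $C(x)=\frac12\log(1+x)$. For two users, $(i,j)$ ranges over $(1,2)$ and $(2,1)$.

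## II. Problem Statement

There are $K$ users. After normalizing the direct gains and noise variances, receiver $k$ observes
$$
\mathbf Y_k=\mathbf X_k+\sum_{j\ne k}h_{kj}\mathbf X_j+\mathbf W_k+\mathbf Z_k , \tag{1}
$$
where $\mathbf Z_k$ is standard Gaussian in $\mathbb R^n$. Codewords satisfy $\|\mathbf X_k\|^2\le nS_k$, and jamming vectors satisfy $\|\mathbf W_k\|^2\le nJ_k$, with $J_k>0$. Put
$$
I_k=\sum_{j\ne k}h_{kj}^2S_j,\qquad S_k'=\frac{S_k}{1+J_k},\qquad I_k'=\frac{I_k}{1+J_k}.
$$

Encoders and decoders are deterministic, and the messages are independent and uniform. The error probability is averaged over messages and noise, and then maximized over the jamming vectors. The capacity region $\mathscr C$ is the closure of the set of achievable rate tuples, and $C_{\rm sum}$ is the largest sum rate in $\mathscr C$. For $K=2$ this is the model of [1].

A user with $S_k\le J_k$ can be impersonated and has rate zero [1], [2]. We therefore assume $S_k>J_k$ throughout.

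The results are governed by the ratios
$$
\theta_k=\frac1{1+J_k}\sum_{j\ne k}h_{kj}^2\,(1+J_j+I_j). \tag{2}
$$
For two users,
$$
\theta_i=\frac{I_i'}{S_j'/(1+I_j')} .
$$
This compares how well user $j$ is heard at receiver $i$, once user $i$ is removed, with how well it is heard at its own receiver. Following [9], the link into receiver $i$ is *very weak* if $\theta_i\le1$.

Call receiver $k$ *critical* if
$$
\frac{J_k}{1+J_k}\le\theta_k\le\frac{1+J_k}{J_k}.
$$
Set $\varepsilon_k=C(1/J_k)$ if receiver $k$ is critical, and $\varepsilon_k=0$ otherwise.

## III. Main Results

**Theorem 1 (Outer Bound).** For $K=2$,
$$
C_{\rm sum}\le\sum_{(i,j)}\frac12\log\max\left\{\frac{1+I_i'+S_i'}{1+I_j'},\;1+I_i'\right\}+\varepsilon_1+\varepsilon_2 . \tag{3}
$$

The first entry of the maximum is at least the second exactly when $\theta_j\le1$.

**Theorem 2 (Inner Bound).**

(a) For every $K$, all rate tuples with $R_k\le C\big(S_k'/(1+I_k')\big)$ for each $k$ belong to $\mathscr C$.

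(b) For $K=2$, all pairs satisfying
$$
R_1\le C(S_1'),\qquad R_2\le C\!\left(\frac{S_2'}{1+I_2'}\right),\qquad R_1+R_2\le C(S_1'+I_1') \tag{4}
$$
belong to $\mathscr C$.

For two users, part (a) is contained in [1, Theorem 2]. The power split used in part (b) violates the side condition of that theorem. We prove both parts directly.

**Theorem 3 (Sum Capacity).** Let $K=2$, label the users so that $\theta_2\le\theta_1$, and suppose $\theta_2\le1$. Define
$$
C^*=\begin{cases}
C\!\left(\dfrac{S_1'}{1+I_1'}\right)+C\!\left(\dfrac{S_2'}{1+I_2'}\right), & \theta_1\le1,\\[3mm]
\min\left\{C(S_1'+I_1'),\;C(S_1')+C\!\left(\dfrac{S_2'}{1+I_2'}\right)\right\}, & \theta_1>1.
\end{cases}
$$
Then $C^*\le C_{\rm sum}\le C^*+\varepsilon_1+\varepsilon_2$. In particular, $C_{\rm sum}=C^*$ if neither receiver is critical.

If neither receiver is critical and $\theta_1>1$, then (4) is exactly the part of $\mathscr C$ in which $R_2\le C\big(S_2'/(1+I_2')\big)$.

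**Theorem 4 ($K$ Users).** Suppose $\theta_k<J_k/(1+J_k)$ for every $k$. Put $c_{kk}=0$ and
$$
c_{kj}=\frac{h_{kj}^2\,(1+J_j+I_j+S_j)}{1+J_k+I_k},\qquad j\ne k .
$$
For all weights $\mu_k\ge0$ satisfying $\mu_j\ge\sum_k\mu_kc_{kj}$ for every $j$,
$$
\max_{R\in\mathscr C}\ \sum_k\mu_kR_k=\sum_k\mu_k\,C\!\left(\frac{S_k'}{1+I_k'}\right). \tag{5}
$$

## IV. Discussion and Numerical Results

*The weights in Theorem 4.* Row $k$ of the matrix $c=(c_{kj})$ sums to $(I_k'+\theta_k)/(I_k'+1)<1$. Hence $(\mathrm{Id}-c)^{-1}$ exists and is nonnegative. The admissible weights are $\mu^T=\nu^T(\mathrm{Id}-c)^{-1}$ with $\nu\ge0$, a cone with nonempty interior. The TIN point is therefore a vertex of $\mathscr C$.

If all users have the same $S$ and $J$ and all cross gains are equal, then equal weights are admissible. For every $K$ we obtain
$$
C_{\rm sum}=K\,C\!\left(\frac{S}{1+J+I}\right)\qquad\text{whenever}\quad I(1+J+I)<SJ . \tag{6}
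$$

*When TIN is optimal.* For two users, TIN at full power is sum-optimal if $\theta_i<J_i/(1+J_i)$ for both $i$. It is strictly suboptimal if either $\theta_i$ exceeds 1. Indeed, if $\theta_1>1$, both entries of the minimum in Theorem 3 exceed the TIN sum rate, and Theorem 2(b) achieves that minimum. The sufficient and necessary conditions thus differ only by the factor $1+1/J_i$.

In the symmetric case, the noisy-interference condition used in [1] reads $\theta\le1/(4(1+I'))$. Take $I=S^\beta$ and $J=S^\delta$ with $0<\delta<1$, and let $S$ be large. That condition covers $\beta<(1+2\delta)/3$. Condition (6) covers $\beta<(1+\delta)/2$, which is the entire "W" curve of [1] up to its first minimum. Over this range the sum capacity is now known exactly.

*Comparison with white noise.* The corresponding bound in [1] and [4] has $1+I_i'+S_i'/(1+I_j')$ in place of the maximum in (3). The improvement cannot come from white-noise jamming. Against white noise, time division with power control achieves the sum rate $C(S_1'+S_2')$, which can exceed $C^*$. The table gives two examples with $J_1=J_2=99$, in bits per channel use.

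| $(S_1',S_2',I_1',I_2')$ | $(\theta_1,\theta_2)$ | $C_{\rm sum}$ | Time division against white noise | Sum-rate bound of [1] |
|---|---|---|---|---|
| $(21,21,4,4)$ | $(0.952,\,0.952)$ | 2.379 | 2.713 | 3.202 |
| $(40,10,4,3)$ | $(1.6,\,0.375)$ | 2.746 | 2.836 | 3.246 |

The second example has two weak cross links. Even so, it is optimal for receiver 1 to decode the interference jointly with its own message.

## V. Proof of Outer Bounds

### A. Random Jamming

Fix an achievable rate tuple and numbers $0<\Lambda_k<J_k$. Write
$$
N_k=1+\Lambda_k,\qquad Q_k=N_k+I_k,\qquad T_k=Q_k+S_k,\qquad \lambda_k=\Lambda_k/N_k .
$$
Throughout this section, $\theta_k$, $c_{kj}$, $\varepsilon_k$, $S_k'$ and $I_k'$ are computed with $\Lambda$ in place of $J$. At the end of each proof we let $\Lambda\uparrow J$.

Given random vectors $\mathbf X_1,\dots,\mathbf X_K\in\mathbb R^m$, a *composite* is a finite linear combination of mutually independent vectors. Each of these is a copy of some $\mathbf X_j$ or a standard Gaussian vector, and the coefficients do not depend on $m$. The *power* $p(\mathbf A)$ of a composite $\mathbf A$ is the sum of its squared coefficients, with a copy of $\mathbf X_j$ weighted by $S_j$.

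The following lemma, proved in Appendix A, shows that the jammers may transmit composites despite their peak constraints.

**Lemma 5.** Along a sequence $m\to\infty$ there are independent zero-mean vectors $\mathbf X_k\in\mathbb R^m$, with $\|\mathbf X_k\|^2\le mS_k+o(m)$, that have the following property. Let $\mathbf W$ be a composite of power $\Lambda_k$ and let $\mathbf Z$ be standard Gaussian, independent of each other and of $\mathbf X_1,\dots,\mathbf X_K$. With $\mathbf Q=\sum_{j\ne k}h_{kj}\mathbf X_j+\mathbf W+\mathbf Z$,
$$
mR_k\le h(\mathbf X_k+\mathbf Q)-h(\mathbf Q)+o(m).
$$

For a composite that contains a Gaussian term, define the *deficit*
$$
D(\mathbf A)=\frac12\log\big(2\pi e\,p(\mathbf A)\big)-\frac1m h(\mathbf A).
$$
It is invariant under scaling and vanishes for Gaussian composites. Since $\mathbb E\|\mathbf A\|^2\le m\,p(\mathbf A)+o(m)$, we have $D(\mathbf A)\ge-o(1)$.

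We use Lieb's form of the entropy power inequality [15]. For independent vectors $\mathbf B_\ell$ with finite entropies, and weights $w_\ell\ge0$ summing to one,
$$
h\Big(\sum_\ell\sqrt{w_\ell}\,\mathbf B_\ell\Big)\ge\sum_\ell w_\ell\,h(\mathbf B_\ell).
$$
For a sum $\mathbf A=\sum_\ell\mathbf A_\ell$ of independent composites, each containing a Gaussian term, this gives
$$
D(\mathbf A)\le\sum_\ell\frac{p(\mathbf A_\ell)}{p(\mathbf A)}\,D(\mathbf A_\ell). \tag{7}
$$

### B. The Imitation Attack

Choose numbers $\rho_k$ with $\rho_k^2\theta_k\le\lambda_k$. We define the total noise $\mathbf N_k^t$, meaning jamming plus thermal noise, for $t=0,1,2,\dots$.

Let $\mathbf N_k^0$ be white Gaussian with variance $N_k$. Given the noises at stage $t$, put
$$
\mathbf Q_k^t=\sum_{j\ne k}h_{kj}\mathbf X_j+\mathbf N_k^t,\qquad \mathbf Y_k^t=\mathbf X_k+\mathbf Q_k^t,
$$
and define
$$
\mathbf N_k^{t+1}=\rho_k\sum_{j\ne k}h_{kj}\tilde{\mathbf Q}_j^t+\mathbf G_k . \tag{8}
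$$
Here the $\tilde{\mathbf Q}_j^t$ are fresh copies of the $\mathbf Q_j^t$, independent of each other and of the transmitted vectors. The vector $\mathbf G_k$ is fresh white Gaussian noise with variance
$$
g_k=N_k(1-\rho_k^2\theta_k)\ge1 .
$$

By (2) and induction, $\mathbf N_k^t$, $\mathbf Q_k^t$ and $\mathbf Y_k^t$ are composites with powers $N_k$, $Q_k$ and $T_k$. Since $g_k\ge1$, each $\mathbf N_k^t$ is the sum of a standard Gaussian vector and an independent composite of power $\Lambda_k$. Lemma 5 therefore gives, for every fixed $t$,
$$
R_k\le\frac{h(\mathbf Y_k^t)-h(\mathbf Q_k^t)}m+o(1)
=C\!\left(\frac{S_k}{Q_k}\right)-D(\mathbf Y_k^t)+D(\mathbf Q_k^t)+o(1). \tag{9}
$$
The thermal noise also ensures $D(\mathbf Y_k^t)\le\frac12\log T_k$.

If $\rho_k=1$, then
$$
\mathbf Q_k^{t+1}=\sum_{j\ne k}h_{kj}\big(\mathbf X_j+\tilde{\mathbf Q}_j^t\big)+\mathbf G_k .
$$
The summands are independent, and $\mathbf X_j+\tilde{\mathbf Q}_j^t$ has the law of $\mathbf Y_j^t$. Hence (7) yields
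$$
D(\mathbf Q_k^{t+1})\le\sum_{j}c_{kj}\,D(\mathbf Y_j^t). \tag{10}
$$

### C. Proof of Theorem 4

For $\Lambda$ close to $J$ we have $\theta_k<\lambda_k$, so we may take every $\rho_k=1$. Moreover, $\sum_k\mu_kc_{kj}\le\mu_j+\eta$, where $\eta\to0$ as $\Lambda\uparrow J$.

Put $\Delta_t=\sum_k\mu_kD(\mathbf Y_k^t)$. Combining (9) at stage $t+1$ with (10) gives
$$
\sum_k\mu_kR_k\le\sum_k\mu_kC\!\left(\frac{S_k}{Q_k}\right)+\Delta_t-\Delta_{t+1}+\frac\eta2\sum_j\log T_j+o(1).
$$
Average over $t=0,\dots,L-1$. The differences telescope to $(\Delta_0-\Delta_L)/L$, which is at most $O(1/L)+o(1)$. Let $m\to\infty$, then $L\to\infty$, and finally $\Lambda\uparrow J$. This proves the upper bound in (5), and Theorem 2(a) attains it. ∎

### D. Proof of Theorem 1

When a jammer cannot afford a full copy, it sends an attenuated one. The next lemma bounds the resulting loss.

**Lemma 6.** Let $\mathbf X,\mathbf Q,\mathbf G$ be independent with finite second moments, and let $\mathbf Q$ and $\mathbf G$ have finite entropies. For every real $\rho$,
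$$
h(\mathbf X+\mathbf Q)\le h(\mathbf X+\rho\mathbf Q+\mathbf G)+h\big((1-\rho)\mathbf Q-\mathbf G\big)-h(\mathbf G).
$$

*Proof.* Let $\mathbf U=(1-\rho)\mathbf Q-\mathbf G$ and $\mathbf A=\mathbf X+\rho\mathbf Q+\mathbf G=\mathbf X+\mathbf Q-\mathbf U$. Since $\mathbf U$ is independent of $\mathbf X$,
$$
h(\mathbf X+\mathbf Q)-h(\mathbf Q)=I(\mathbf X;\mathbf A+\mathbf U)\le I(\mathbf X;\mathbf A\mid\mathbf U)\le h(\mathbf A)-h(\mathbf Q\mid\mathbf U).
$$
Now substitute $h(\mathbf Q\mid\mathbf U)=h(\mathbf Q)+h(\mathbf G)-h(\mathbf U)$. ∎

Let $K=2$ and choose
$$
\rho_i=\begin{cases}1,&\theta_i<\lambda_i,\\ \sqrt{\lambda_i/\theta_i},&\lambda_i\le\theta_i\le1/\lambda_i,\\ 1/\theta_i,&\theta_i>1/\lambda_i.\end{cases}
$$
In each case $\rho_i^2\theta_i\le\lambda_i$, so the attack is admissible. We claim that
$$
\frac{h(\mathbf Y_j^t)-h(\mathbf Q_i^{t+1})}m\le\frac12\log\kappa_j+\varepsilon_i+o(1),
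\qquad \kappa_j=\max\left\{\frac{T_j}{Q_i},\frac{Q_j}{N_i}\right\}. \tag{11}
$$

In the first case $c_{ij}<1$, so (10) gives $D(\mathbf Q_i^{t+1})\le D(\mathbf Y_j^t)+o(1)$. This is (11) with $T_j/Q_i$ in place of $\kappa_j$.

In the other two cases $h_{ij}\ne0$, and
$$
\mathbf Q_i^{t+1}/h_{ij}=\mathbf X_j+\rho_i\tilde{\mathbf Q}_j^t+\mathbf G_i/h_{ij}.
$$
Apply Lemma 6 to these three vectors, and bound $h(\mathbf U)$ by the Gaussian entropy of the same power. Using $h_{ij}^2Q_j=\theta_iN_i$, the left side of (11) is at most $o(1)$ plus
$$
\frac12\log\frac{1+(1-\rho_i)^2h_{ij}^2Q_j/g_i}{h_{ij}^2}
=\frac12\log\frac{Q_j}{N_i}+C\!\left(\frac{(1-\rho_i\theta_i)^2}{\theta_i(1-\rho_i^2\theta_i)}\right).
$$
The last term vanishes when $\rho_i=1/\theta_i$. In the critical case its argument is
$$
\frac{(\theta_i^{-1/2}-\lambda_i^{1/2})^2}{1-\lambda_i}\le\frac{(\lambda_i^{-1/2}-\lambda_i^{1/2})^2}{1-\lambda_i}=\frac1{\Lambda_i}.
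$$
This proves (11).

Sum (9) over both users and over $t=1,\dots,L$. For $t<L$, pair $h(\mathbf Y_j^t)$ with $-h(\mathbf Q_i^{t+1})$ and apply (11). The unpaired terms satisfy
$$
h(\mathbf Y_k^L)-h(\mathbf Q_k^1)\le\frac m2\log T_k+o(m).
$$
Letting $m\to\infty$ gives
$$
L(R_1+R_2)\le(L-1)\left(\tfrac12\log(\kappa_1\kappa_2)+\varepsilon_1+\varepsilon_2\right)+\tfrac12\log(T_1T_2).
$$
Divide by $L$ and let $L\to\infty$. Since
$$
\kappa_j=\frac{N_j}{N_i}\max\left\{\frac{1+I_j'+S_j'}{1+I_i'},\,1+I_j'\right\},
$$
we obtain (3) with $\Lambda$ in place of $J$. Being non-critical is an open condition, so letting $\Lambda\uparrow J$ completes the proof. ∎

### E. Proof of Theorem 3

The lower bounds follow from Theorem 2. Apart from $\varepsilon_1+\varepsilon_2$, the right side of (3) equals $C^*$ when $\theta_1\le1$, and it equals $C(S_1'+I_1')$ when $\theta_2\le1<\theta_1$.

In the latter case we also need the one-sided bound of [8], which we derive for completeness. We have $I_1>0$ and $\theta_2\le1$ at $\Lambda=J$. Hence $h_{21}^2N_1<N_2$ for $\Lambda$ close to $J$.

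Use stage $t=0$, and put $\mathbf A=\mathbf X_1+\mathbf N_1^0$. Revealing $\mathbf X_2$ to receiver 1 in (9) gives
$$
R_1\le C(S_1')-D(\mathbf A)+o(1).
$$
The vector $\mathbf Q_2^0$ has the law of $h_{21}\mathbf A$ plus independent Gaussian noise. By (7), $D(\mathbf Q_2^0)\le D(\mathbf A)+o(1)$. Adding (9) for user 2 and passing to the limit gives
$$
R_1+R_2\le C(S_1')+C\!\left(\frac{S_2'}{1+I_2'}\right).
$$
This proves the bounds on $C_{\rm sum}$. The last assertion of the theorem follows from Theorem 2(b), the bound (3), and $R_1\le C(S_1')$. ∎

## VI. Proof of Inner Bound

By closure, we may assume that all rates are positive and all rate inequalities are strict. Put $T_k=1+J_k+I_k+S_k$. Fix a small $\epsilon>0$, and then a much smaller $\eta>0$.

The letter $c$ denotes positive constants that do not depend on $n$ and may change from line to line. An event has *overwhelming probability* if it fails with probability at most $\exp(-2^{cn})$. The intersection of $2^{O(n\log n)}$ such events, with a common $c$, is again overwhelming.

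We use two standard bounds. If $\mathbf x$ is uniform on a centered sphere, $\mathbf u\neq\mathbf 0$ is fixed and $0<\tau<1$, then
$$
\mathbb P\big\{\langle\mathbf x,\mathbf u\rangle\ge\tau\|\mathbf x\|\|\mathbf u\|\big\}\le(1-\tau^2)^{(n-1)/2}. \tag{12}
$$
For independent random variables $\xi_\ell\in[0,b]$ and $s>0$,
$$
\mathbb P\Big\{\sum_\ell\xi_\ell\ge2\sum_\ell\mathbb E\xi_\ell+s\Big\}\le e^{-s/b}. \tag{13}
$$

*Codebook generation:* User $k$ draws $L_k=\lceil2^{nR_k}\rceil$ codewords $\mathbf x_k(\ell)$ independently and uniformly from the sphere of radius $\sqrt{nS_k}$.

*Decoding:* Given $\mathbf y$, receiver $k$ *accepts* a point $\mathbf x$ of that sphere if
$$
\|\mathbf y\|^2\le n(T_k+\epsilon),\qquad\langle\mathbf x,\mathbf y\rangle\ge n(S_k-\epsilon). \tag{14}
$$
In part (b), receiver 1 also requires that some vector $\mathbf u=h_{12}\mathbf x_2(\ell)$ satisfy
$$
\langle\mathbf u,\mathbf y\rangle\ge n(I_1-\epsilon),\qquad|\langle\mathbf u,\mathbf x\rangle|\le n\epsilon. \tag{15}
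$$
The receiver outputs the unique message whose codeword is accepted, if there is one. The vector $\mathbf u$ need not be unique, so a forged interference codeword does not by itself cause an error.

The following packing lemma is proved in Appendix B.

**Lemma 7.** With overwhelming probability, the following hold for every $k$.

(i) For every unit vector $\mathbf v$, at most a fraction $2^{-cn}$ of the codewords of user $k$ have $|\langle\mathbf x_k(\ell),\mathbf v\rangle|>\eta\sqrt n$.

(ii) For every $\mathbf y$, receiver $k$ accepts a fresh uniform point of its sphere with probability at most $2^{-cn}/L_k$.

*Analysis of the probability of error:* Consider the transmitted codewords, the jamming vector and the thermal noise. By (i), their pairwise inner products are all $O(\eta n)$ with probability tending to one, uniformly in the jamming vector. Since $\eta\ll\epsilon$, the true codeword is accepted with probability tending to one.

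To bound false acceptances at receiver $k$, condition on the other users' codebooks. Assume that they satisfy (i) and that (ii) holds for receiver $k$. Neither property involves codebook $k$.

Fix an admissible jamming vector $\mathbf w$, and let $\boldsymbol\zeta$ be the interference plus thermal noise. For a point $\mathbf x'$ of the sphere, define
$$
\pi(\mathbf x')=\mathbb P\{\mathbf x'\text{ is accepted given }\mathbf x+\boldsymbol\zeta+\mathbf w\},
$$
where $\mathbf x$ is a fresh uniform point. By (ii), $L_k\,\mathbb E\pi(\mathbf x_k(1))\le2^{-cn}$.

Since $\langle\mathbf x',\mathbf w\rangle\le n\sqrt{S_kJ_k}$, acceptance of $\mathbf x'$ requires
$$
\langle\mathbf x',\mathbf x+\boldsymbol\zeta\rangle\ge n\big(S_k-\sqrt{S_kJ_k}-\epsilon\big).
$$
The right side is a positive multiple of $n$, because $S_k>J_k$. By (12), property (i) and the Gaussian tail bound, $\pi(\mathbf x')\le2^{-cn}$ for *every* $\mathbf x'$. Applying (13), we obtain, with overwhelming probability,
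$$
\sum_\ell\pi(\mathbf x_k(\ell))\le2^{-cn}. \tag{16}
$$

We now order the messages, as in [2]. Let $f_\ell$ be the probability, over $\boldsymbol\zeta$, that some $\mathbf x_k(\ell')$ with $\ell'<\ell$ is accepted when $\mathbf x_k(\ell)$ is sent. Then
$$
\mathbb E\big[f_\ell\mid\mathbf x_k(1),\dots,\mathbf x_k(\ell-1)\big]\le\sum_{\ell'<\ell}\pi(\mathbf x_k(\ell')).
$$
By Azuma's inequality, the average of the $f_\ell$ exceeds the average of these conditional means by more than $1/n$ with probability at most $e^{-L_k/(2n^2)}$. Together with (16), this shows that the average of the $f_\ell$ is at most $2/n$ with overwhelming probability. Reversing the order handles $\ell'>\ell$.

Finally, take a union bound over a $1/n$-net of the jamming ball, which has $2^{O(n\log n)}$ points. Moving $\mathbf w$ by $1/n$ changes the output law by at most $1/n$ in total variation. Hence there are codebooks whose error probability tends to zero uniformly over all jamming vectors. ∎

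## VII. Conclusion

A jammer that imitates the disturbance at another receiver forces an exact cancellation between the users' multi-letter entropies. This determines the sum capacity of the jammed two-user GIC whenever one link is very weak and neither receiver is critical. It also gives an exact vertex of the capacity region for networks of any size.

Three problems remain open: the exact value in the critical windows, the sum capacity of weak channels with $\theta_1,\theta_2>1$, and the rest of the capacity region. Our converse uses the jammers essentially, so it gives no new bound for the GIC without them.

## Appendix A: Proof of Lemma 5

Take codes of length $n$ with vanishing error probability, and let $\mathbf x_k$ be the codeword of a uniform message. The matrix $\sum_k\mathbb E[\mathbf x_k\mathbf x_k^T]$ has trace $O(n)$. It therefore has only $d=O(\sqrt n)$ eigenvalues above $\sqrt n$.

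Let $\Pi$ project onto the span of the remaining eigenvectors, and identify that span with $\mathbb R^m$, where $m=n-d$. Set
$$
\mathbf X_k=\Pi\mathbf x_k-\mathbb E\,\Pi\mathbf x_k .
$$
The covariance of $\mathbf X_k$ has operator norm at most $\sqrt n$, and $\|\mathbb E\,\Pi\mathbf x_k\|^2\le\sqrt n$. Thus
$$
\|\mathbf X_k\|\le\sqrt{nS_k}+n^{1/4}.
$$

The inner product of two distinct terms of a composite has second moment equal to the trace of the product of their covariances. This is $O(n^{3/2})$. Consequently, a composite $\mathbf W$ of power $\Lambda_k<J_k$ satisfies $\|\mathbf W\|^2\le nJ_k$ with probability tending to one.

Let the jammer send $\mathbf W$, with zero component in the discarded directions. Since $\mathbf W$ is independent of the messages, the error probability at receiver $k$ still vanishes. By Fano's inequality,
$$
nR_k\le I(\mathbf x_k;\Pi\mathbf Y_k)+h(\Pi^\perp\mathbf Y_k)-h(\Pi^\perp\mathbf Z_k)+o(n),
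$$
where the last two entropies are $d$-dimensional and are omitted if $d=0$. Their difference is at most $\frac d2\log(O(n)/d)=o(n)$.

Up to a constant vector, $\Pi\mathbf Y_k$ equals $\mathbf X_k+\mathbf Q$. Hence the mutual information equals $h(\mathbf X_k+\mathbf Q)-h(\mathbf Q)$. ∎

## Appendix B: Proof of Lemma 7

(i) Fix a unit vector $\mathbf v$. By (12), a codeword has $|\langle\mathbf x_k(\ell),\mathbf v\rangle|>\eta\sqrt n/2$ with probability at most $2^{-cn}$. By (13), with overwhelming probability at most $2L_k2^{-cn}+\sqrt{L_k}$ codewords do so. Take a union bound over an $\eta/(2\sqrt{S_k})$-net of the unit sphere, which has $2^{O(n)}$ points.

(ii) For a receiver that uses only (14), the bound (12) gives an acceptance probability of at most
$$
2^{-n[C(S_k'/(1+I_k'))-O(\epsilon)]}
$$
for every $\mathbf y$. This suffices when $\epsilon$ is small.

Now consider receiver 1 in part (b), and fix $\mathbf y$. For $\mathbf u$ with $\|\mathbf u\|^2=nI_1$, let $\psi(\mathbf u)$ be $L_1$ times the probability that a uniform point $\mathbf x$ satisfies (14) and (15) with this $\mathbf u$. Those conditions imply
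$$
\|\mathbf y-\mathbf u\|^2\le n(S_1+1+J_1+3\epsilon),\qquad\langle\mathbf x,\mathbf y-\mathbf u\rangle\ge n(S_1-2\epsilon).
$$
Since $R_1<C(S_1')$, the bound (12) gives $\psi(\mathbf u)\le2^{-cn}$ for every $\mathbf u$.

The same conditions also imply
$$
\|\mathbf x+\mathbf u\|^2\le n(S_1+I_1+2\epsilon),\qquad\langle\mathbf x+\mathbf u,\mathbf y\rangle\ge n(S_1+I_1-2\epsilon).
$$
For a random $\mathbf u=h_{12}\mathbf x_2(1)$, the vector $\mathbf x+\mathbf u$ is rotation invariant. Apply (12) conditionally on its norm. Since $R_1+R_2<C(S_1'+I_1')$, we obtain $L_2\,\mathbb E\psi(\mathbf u)\le2^{-cn}$.

By (13), $\sum_\ell\psi(h_{12}\mathbf x_2(\ell))\le2^{-cn}$ with overwhelming probability. This proves (ii) for the fixed $\mathbf y$.

To cover all $\mathbf y$, run this argument with $2\epsilon$ in place of $\epsilon$ at every point of a 1-net of the ball $\|\mathbf y\|^2\le n(T_1+\epsilon)$. For large $n$, acceptance at $\mathbf y$ with tolerance $\epsilon$ implies acceptance at the nearest net point with tolerance $2\epsilon$. ∎
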